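# Two short proofs for Rozhoň's tree-embedding theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozhoň proved an approximate Erdős–Sós theorem for dense graphs by deducing it from a stronger "local" theorem. We give short, self-contained proofs of both results. The first, in its exact form, follows from a single injection, with no induction on the tree and no case distinction. For the local theorem we avoid the regularity lemma by erasing and re-embedding a small random part of a partial embedding. This also gives explicit constants and a weaker hypothesis.

## 1. Introduction

The main results of [9] are the following.

**Theorem A** ([9, Theorem 1.2]). *For every $\eta>0$ there are $n_0$ and $\gamma>0$ such that every graph on $n>n_0$ vertices with average degree at least $k+\eta n$ contains every $k$-vertex tree of maximum degree at most $\gamma k$.*

**Theorem B** ([9, Theorem 1.3]). *For all $r,\eta>0$ there are $n_0$ and $\gamma>0$ such that the following holds. Let $T$ be a $k$-vertex tree with colour classes $A,B$, where $|A|\le rk$ and every vertex of $B$ has degree at most $\gamma k$. Let $G$ be a graph on $n>n_0$ vertices with $\delta(G)\ge rk+\eta n$ and with at least $\eta n$ vertices of degree at least $k+\eta n$. Then $G$ contains $T$.*

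### Previous work

Theorem A was proved independently by Besomi, Pavez-Signé and Stein [2]. Davoodi, Piguet, Řada and Sanhueza-Matamala [4] used the regularity method to remove the degree restriction on the tree from Theorem A and from the case $r=1/2$ of Theorem B. Reed and Stein [7] proved the exact Erdős–Sós conjecture for large dense graphs.

In 2026, GPT-6 Astra proved the full conjecture by counting vertex orderings; see [1, Appendix B.4] and the expositions [3, 10]. The simplest proofs of Theorem A that I know are the simplifications of this argument by Riordan and Scott [8] and by Frederickson [5]. Both prove a stronger statement about rooted trees by induction. They use one bijection to move the root across an edge and another to glue two trees at their roots.

The Erdős–Sós theorem does not cover Theorem B, where the average degree may be only $rk+O(\eta n)$. For general $r$, the only proof of Theorem B that I know is the original one. It uses the regularity lemma, fine partitions of trees, a matching structure in the cluster graph, a reserved set, and a three-phase embedding with rebalancing.

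### What is new

We give a new proof of the following known theorem, which contains Theorem A.

**Theorem 1** (the Erdős–Sós conjecture). *Let $k\ge2$. Every graph with average degree $d>k-2$ contains every $k$-vertex tree.*

The idea of counting orderings with a marked edge, rearranging blocks reversibly and losing $n!$ at each step, is Astra's. The new step is to run a plain greedy algorithm and encode its failures directly. One rearrangement replaces the inductive statement and both bijections. The proof also shows that the algorithm succeeds with probability at least $1-(k-2)/d$.

For the local theorem, both the proof and the following stronger statement are, to my knowledge, new.

**Theorem 2.** *Let $t\ge6$ be an integer, and put $\varepsilon=1/t$, $s=t^6$ and $C=t^{s+8}$. Let $T$ be a tree on $k\ge2$ vertices with colour classes $A,B$, and let $\Delta$ be the largest degree of a vertex of $B$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge |A|+6\varepsilon n$ and with at least $C\Delta$ vertices of degree at least $k+6\varepsilon n$. Then $G$ contains $T$.*

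To deduce Theorem B, we may assume that $\eta\le1$ and $k\ge2$. Take $t=\lceil6/\eta\rceil$ and $\gamma=\eta/C$. The hypotheses force $k<n$, so $C\Delta\le C\gamma k\le\eta n$, and Theorem 2 applies.

Thus Theorem B needs no $n_0$, and $1/\gamma$ is exponential in a power of $1/\eta$ rather than of tower type. When $\Delta$ is bounded, a constant number of high-degree vertices suffices in place of $\eta n$.

The two proofs are independent. The only result used without proof is Chebyshev's inequality.

## 2. Proof of Theorem 1

A *search order* of a tree is an ordering $u_1,\dots,u_j$ of its vertices in which each $u_i$ with $i\ge2$ has exactly one earlier neighbour, its *parent* $p_i$. A search order can begin at any vertex. Whichever search order we choose,

$$\text{each vertex } u \text{ occurs exactly } \deg(u)-1 \text{ times in the list } p_3,\dots,p_j. \tag{1}$$

Indeed, $u$ occurs once for each neighbour other than its parent, or other than $u_2$ if $u=u_1$. (This is the degree count familiar from Prüfer codes.)

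Let $G$ have $n$ vertices and average degree $d$. A *start* is an ordering of $V(G)$ with a marked pair of consecutive entries that are adjacent in $G$. Treating the marked pair as one symbol, we see that there are $2e(G)(n-1)!=d\cdot n!$ starts.

Fix a search order $u_1,\dots,u_k$ of the given tree $T$, with parents $p_i$. From a start, build an embedding $\varphi$ greedily:

> Let $\varphi(u_1),\varphi(u_2)$ be the marked pair, from left to right. For $i=3,\dots,k$, let $\varphi(u_i)$ be the first entry to the right of $\varphi(u_{i-1})$ that is adjacent to $\varphi(p_i)$. If there is none, the start *fails at step $i$*.

A start that never fails gives a copy of $T$. Since $d\cdot n!>(k-2)\,n!$, it suffices to show that at most $n!$ starts fail at any given step $j\in\{3,\dots,k\}$.

Fix a second search order $v_1,\dots,v_j$ of the subtree on $\{u_1,\dots,u_j\}$, beginning at its leaf $v_1=u_j$. Let $q_i$ be the parent of $v_i$ in this order. By (1), we can fix a permutation $\sigma$ of $\{3,\dots,j\}$ with $q_i=p_{\sigma(i)}$.

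A start that fails at step $j$ has the form

$$P\ \ \varphi(u_1)\ \varphi(u_2)\ \ W_3\ \varphi(u_3)\ \cdots\ W_{j-1}\ \varphi(u_{j-1})\ \ W_j, \tag{2}$$

where $P$ and the $W_i$ are possibly empty blocks, and $W_i$ contains no neighbour of $\varphi(p_i)$. Rearrange it into the unmarked ordering

$$\varphi(v_2)\ \ W_{\sigma(3)}\ \varphi(v_3)\ \cdots\ W_{\sigma(j)}\ \varphi(v_j)\ \ P. \tag{3}$$

This ordering of $V(G)$ determines the start. Its first entry is $\varphi(v_2)$. For $i=3,\dots,j$, the entry $\varphi(v_i)$ is the first one after $\varphi(v_{i-1})$ that is adjacent to the already identified vertex $\varphi(q_i)$, because $W_{\sigma(i)}$ contains no neighbour of that vertex. So we recover $\varphi$ and all the blocks, and hence (2) with its marked pair.

The rearrangement is therefore injective, and at most $n!$ starts fail at step $j$. ∎

**Example.** Let $j=5$ and $(p_3,p_4,p_5)=(u_2,u_2,u_3)$, and write $x_i=\varphi(u_i)$. With the second order $u_5,u_3,u_2,u_1,u_4$, the rearrangement is

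$$P\,x_1x_2\,W_3\,x_3\,W_4\,x_4\,W_5\ \longmapsto\ x_3\,W_5\,x_2\,W_3\,x_1\,W_4\,x_4\,P.$$

## 3. Proof of Theorem 2

We cut $T$ into small pieces and add them one at a time. To make room for a new piece, we clear a small random set $Z\subseteq V(G)$ by erasing whole pieces. Since $\delta(G)$ is well above $|A|$, almost every vertex has more neighbours in $Z$ than there were $A$-vertices in $Z$. We can then embed the erased pieces and the new one greedily, using $Z$ for $A$-vertices and unused vertices outside $Z$ for $B$-vertices.

This is Steps 3 and 4 below. Steps 1 and 2 are standard preparations. Sending the neighbours of the cut vertices in $B$ to high-degree vertices follows [9], and the averaging in Step 2 is that of Kővári, Sós and Turán [6].

We use the usual deletion of low-degree vertices in the following form.

**Lemma 3.** *Let $p,q,g>0$. Let $X,Y$ be disjoint vertex sets such that every vertex of $X$ has at least $p+g$ neighbours in $Y$. Then there are $X'\subseteq X$ and $Y'\subseteq Y$, with $|X\setminus X'|\le q|Y|/g$, such that every vertex of $X'$ has at least $p$ neighbours in $Y'$ and every vertex of $Y'$ has at least $q$ neighbours in $X'$.*

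*Proof.* In the bipartite graph between $X$ and $Y$, repeatedly delete a vertex that violates its degree condition. The deletions from $Y$ destroy at most $q|Y|$ edges in total. A vertex of $X$ is deleted only after more than $g$ of its edges have been destroyed in this way. ∎

Now let $T$ and $G$ be as in Theorem 2. Note that $k<n$ and $n\ge C\Delta$. Put
$$\ell=n/s=\varepsilon^6n\ge1,\qquad m=s\Delta .$$

### Step 1. Cut the tree

Root $T$ at a vertex of $B$. As long as possible, choose a deepest vertex whose remaining subtree has more than $\ell$ vertices, and remove that subtree. The set $W$ of chosen vertices has size less than $n/\ell=s$, and every component of $T-W$ has at most $\ell$ vertices.

Let $S\subseteq B$ consist of the root, the vertices of $W\cap B$, and the parents of the vertices of $W\cap A$. Let $M=N_T(S)\subseteq A$. Then $|S|\le s$ and $|M|\le m$.

The *core* consists of the vertices of $S$ and their children, so it contains $W$. The *pieces* are the components of $T$ minus the core. By construction:

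* Each piece has at most $\ell$ vertices. Its top vertex lies in $B$, and the parent of that vertex is a core vertex in $M$.
* Every edge of $T$ joins $S$ to $M$ or joins a vertex of a piece to its parent.

### Step 2. Set aside vertices for $S$ and $M$

Call a vertex of $G$ *high* if its degree is at least $k+6\varepsilon n$. A uniformly random $s$-subset of $V(G)$ lies in the neighbourhood of a given high vertex with probability at least $((6\varepsilon n-s)/n)^s\ge\varepsilon^s$. Hence some $s$-set $R$ is completely joined to a set $H$ of exactly $\varepsilon^sC\Delta=t^2m$ high vertices.

Let $U=V(G)\setminus(R\cup H)$. Since $|R\cup H|\le 2t^8\Delta\le\varepsilon n$, every vertex has at least $|A|+5\varepsilon n$ neighbours in $U$, and every vertex of $H$ has at least $k+5\varepsilon n$.

Apply Lemma 3 to $(H,U)$ with $(p,q,g)=(k+4\varepsilon n,\,m,\,\varepsilon n)$. We obtain $H'\subseteq H$ and $U'\subseteq U$, with $|H'|\ge t^2m-tm\ge m$, such that:

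**(a)** every vertex of $H'$ has at least $k+4\varepsilon n$ neighbours in $U'$;

**(b)** every vertex of $U'$ has at least $m$ neighbours in $H'$.

A *partial embedding* is an embedding into $G$ of the forest induced by the core and some of the pieces, which sends vertices of $S$ to $R$, vertices of $M$ to $H'$, and all other vertices to $U$. The core alone has a partial embedding, because $R$ is completely joined to $H'$.

Take a partial embedding $\varphi$ with as many pieces as possible. Suppose, for a contradiction, that some piece $K_0$ is missing.

### Step 3. Choose a random set to clear

Partition $U$ into *cells*: the sets $\varphi(K)\cap U$ for the embedded pieces $K$, and a singleton for each unused vertex. Every cell has at most $\ell$ vertices. Select each cell independently with probability $\varepsilon^2$, and let $Z$ be the union of the selected cells.

Write $\varphi(A)$ for the image of the embedded part of $A$. For $y\in U$, put
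$$D_y=|N_G(y)\cap Z|-|\varphi(A)\cap Z|.$$
A selected cell $Q$ contributes at most $|Q|$ in absolute value to $D_y$. Therefore
$$\mathbb E D_y\ge\varepsilon^2\big(|N_G(y)\cap U|-|A|\big)\ge5\varepsilon^3n,\qquad
\operatorname{Var}D_y\le\varepsilon^2\sum_Q|Q|^2\le\varepsilon^2\ell n=\varepsilon^8n^2 .$$

Call $y$ *bad* if $D_y<4\varepsilon^3n$. By Chebyshev's inequality, this has probability at most $\varepsilon^2$. Since also $\mathbb E|Z|\le\varepsilon^2n$, we can fix an outcome with
$$|Z|+\#\{\text{bad vertices}\}\le2\varepsilon^2n. \tag{4}$$

Let $F$ be the set of vertices of $U'\setminus Z$ that are neither bad nor used by $\varphi$. Put
$$p=|\varphi(A)\cap Z|+\ell,\qquad q=3\varepsilon^2n,\qquad g=3\varepsilon^3n .$$
As $\ell\le\varepsilon^3n$, every vertex of $F$ has at least $p+g$ neighbours in $Z$. Lemma 3, applied to $(F,Z)$, gives $F'\subseteq F$ and $Z'\subseteq Z$, with $|F\setminus F'|\le q|Z|/g\le2\varepsilon n$, such that:

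**(c)** every vertex of $F'$ has at least $p$ neighbours in $Z'$;

**(d)** every vertex of $Z'\cup H'$ has at least $q$ neighbours in $F'$.

Only the claim about $H'$ needs checking. By (a) and (4), a vertex of $H'$ has at least
$$(k+4\varepsilon n)-k-2\varepsilon^2n-2\varepsilon n\ \ge\ 3\varepsilon^2n$$
neighbours in $F'$.

### Step 4. Re-embed greedily

Erase the pieces whose cells were selected. The disjoint sets $F'$ and $Z'$ are now entirely unused.

The erased vertices outside $M$ had their images in $Z$. So the erased pieces and $K_0$ together have at most $|Z|+\ell\le q$ vertices in $B$, and at most $|\varphi(A)\cap Z|+\ell=p$ vertices in $A\setminus M$.

Embed these pieces from the top down, sending each vertex to an unused neighbour of the image of its parent, according to the following table.

| Vertex lies in | Its parent's image lies in | Send it to | Neighbours there |
|---|---|---|---|
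| $B$ | $Z'\cup H'$ | $F'$ | at least $q$, by (d) |
| $A\setminus M$ | $F'$ | $Z'$ | at least $p$, by (c) |
| $M$ | $F'\subseteq U'$ | $H'$ | at least $m$, by (b) |

In total, the sets $F'$, $Z'$ and $H'$ have to hold at most $q$, $p$ and $|M|\le m$ vertices respectively, including the vertex being placed. So an unused neighbour always exists.

Every vertex of an embedded piece is now mapped to a neighbour of its parent's image. The edges between $S$ and $M$ are preserved because $R$ is completely joined to $H'$. By Step 1 there are no other edges to check.

We have found a partial embedding with one more piece than $\varphi$, a contradiction. Hence $\varphi$ embeds all of $T$. ∎

## References

[1] T. Adamczewski and T. F. Bloom, *FrontierMath Erdős*, arXiv:2609.25050 (2026).

[2] G. Besomi, M. Pavez-Signé and M. Stein, *On the Erdős–Sós conjecture for trees with bounded degree*, Combin. Probab. Comput. 30 (2021), 741–761.

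[3] J. Cummings, *The Erdős–Sós Conjecture: A visual exposition of the proof discovered by GPT-6 Astra*, arXiv:2609.32011 (2026).

[4] A. Davoodi, D. Piguet, H. Řada and N. Sanhueza-Matamala, *The asymptotic version of the Erdős–Sós conjecture and beyond*, arXiv:2603.17755 (2026).

[5] B. Frederickson, *Erdős–Sós via random cyclic orderings*, arXiv:2609.21159 (2026).

[6] T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954), 50–57.

[7] B. Reed and M. Stein, *The Erdős–Sós conjecture in dense graphs*, arXiv:2609.05417 (2026).

[8] O. Riordan and A. Scott, *A short proof of the Erdős–Sós Conjecture*, arXiv:2609.15893 (2026).

[9] V. Rozhoň, *A local approach to the Erdős–Sós conjecture*, SIAM J. Discrete Math. 33 (2019), 643–664; arXiv:1804.06791.

[10] D. R. Wood, *The Erdős–Sós Theorem*, arXiv:2609.17877 (2026).
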